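# The minimax regret of bidding in uniform-price auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bidder takes part in $T$ uniform-price auctions of $K$ identical units. Brânzei, Derakhshan, Golrezaei and Han asked whether the optimal regret is $\Theta(K\sqrt T)$, both when all bids are revealed and when the bidder sees only the price and her allocation. We answer both questions, for both standard pricing rules and every $K\ge3$. With full information, the minimax regret is $\Theta(K\sqrt T)$, with no logarithmic factor. With price and allocation feedback, it is $KT^{3/5}$ up to a logarithmic factor. The best previous upper bound in this case was $\tilde O(K^{4/3}T^{2/3})$, and the exponent $2/3$ had been claimed to be optimal. The main tool is an unbiased estimator of a monotone function on a grid from its values along one random path.

## 1. Introduction

### Model

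We use the model of [1]. The bidder has known marginal values $1\ge v_1\ge\dots\ge v_K\ge0$. In each round she submits real bids $b_1\ge\dots\ge b_K\ge0$. Let $s_0\le s_1\le\dots\le s_K$ be the $K+1$ highest opposing bids, padded with zeros if necessary. Put $b_0=s_{K+1}=\infty$ and $b_{K+1}=0$.

The $K$ highest bids win, with ties broken by a fixed order of the bidders. If our bidder wins $x$ units, then $b_k\ge s_k$ for $k\le x$ and $b_k\le s_k$ for $k>x$. There are two pricing rules, indexed by $r$:

- $r=0$: the price is the $(K+1)$-st highest bid, $p=\max(b_{x+1},s_x)$.
- $r=1$: the price is the $K$-th highest bid, $p=\min(b_x,s_{x+1})$.

Under either rule,
$$b_{x+1}\le p\le b_x,\qquad s_x\le p\le s_{x+1}. \tag{1}$$
Her utility is $u(b)=\sum_{k\le x}(v_k-p)$. Her regret is
$$\mathbb E\Big[\sup_b\sum_{t=1}^Tu_t(b)-\sum_{t=1}^Tu_t(b^t)\Big].$$
Opposing bids may depend on the past, but not on her randomization in the current round. The minimax regret $R(K,T)$ is the best guarantee achievable for all values and all opponents.

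Four kinds of feedback have been studied:

- **Full information** [1]: all bids.
- **Bandit** [1]: $x$ and $p$.
- **All-winner** [2]: $x$, $p$ and all winning bids.
- **Hidden-price** (called bandit in [2]): $x$, and also $p$ if $x>0$.

### Previous results

Brânzei et al. [1] proved upper bounds of $O(K^{3/2}\sqrt{T\log T})$ with full information and $\tilde O(K^{7/4}T^{3/4})$ with bandit feedback. They proved a lower bound of $\Omega(K\sqrt T)$ and asked whether it is tight in both settings.

Potfer, Baudry, Richard, Perchet and Wan [2] obtained $\tilde O(K^{4/3}T^{2/3})$ with hidden-price feedback, and hence with bandit feedback. They also proved $\tilde O(K^{5/2}\sqrt T)$ with all-winner feedback, and a lower bound of $\Omega(T^{2/3})$ with hidden-price feedback when $r=1$.

For i.i.d. opponents, Potfer and Perchet [3] obtained $\tilde O(K\sqrt T)$ with full information. They also stated a bandit lower bound of $\Omega(T^{2/3})$ for $r=0$, discussed below. On a fixed finite price grid, $O(\sqrt T)$ bandit regret is known, with a constant that depends on the grid [4].

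### New results

Throughout, $\Lambda=\ln\big(e(K+1)(T+1)\big)$ and $c>0$ is an absolute constant. A tilde hides powers of $\Lambda$. The following theorems hold for both pricing rules and all $K\ge3$, $T\ge1$.

**Theorem 1 (bandit feedback).**
$$cKT^{3/5}\le R(K,T)\le36\,KT^{3/5}\Lambda^{4/5}.$$

**Theorem 2 (full information).**
$$cK\sqrt T\le R(K,T)\le38\,K\sqrt T.$$

**Theorem 3 (other feedback).** With all-winner feedback, $R(K,T)=\tilde\Theta(K\sqrt T)$. With hidden-price feedback, $R(K,T)=\tilde\Theta(KT^{3/5}+rT^{2/3})$.

All the upper bounds are new, as is the lower bound in Theorem 1. The upper bounds also hold for $K\le2$. The lower bounds in Theorems 1 and 2 use i.i.d. opponents. Each algorithm solves one convex program of size polynomial in $K$ and $T$ per round, and we treat these solutions as exact. The only auction result we import is the $\Omega(T^{2/3})$ bound of [2], used in Theorem 3.

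**A conflict with a published claim.** The $\Omega(T^{2/3})$ bound stated in [3] concerns $r=0$, $v_3>0$, i.i.d. opponents and feedback $(x,p)$. Theorem 1 applies to that setting, so that bound cannot hold as stated. We have not traced the error to a particular line of its proof. The lower bound of [2] concerns different feedback and is consistent with our results.

### Why the exponent is 3/5

Here is an informal explanation, for fixed $K$ and i.i.d. opponents. The usual $T^{2/3}$ construction [5] hides a bump of height and width $\varepsilon=T^{-1/3}$ in a distribution function. In a uniform-price auction, however, bidding $(1,\dots,1,0,\dots,0)$ reveals a chosen $s_k$ exactly. The bump changes the density by a constant factor, so about $1/\varepsilon$ such rounds find it.

More generally, $T^{3/5}$ such rounds estimate the probability of any interval of mass $T^{-1/5}$ to accuracy $T^{-2/5}$. This leaves one unknown offset per interval. The remaining problem resembles a bandit with $T^{1/5}$ arms, whose regret is again $T^{3/5}$. Section 3 achieves this tradeoff against an adversary and for all units at once, without losing a power of $K$.

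**Borrowed ideas.** Bids were represented as paths in [1], and our lattice is essentially the representation in [2]. Entropy regularization of marginals follows [6] and was used for pay-as-bid auctions in [7]. Section 3 is inspired by the random-path method for bounding effective resistance [8]. The damping of estimates in Section 4 is a variant of implicit exploration [9]. Section 5 ends with the standard testing argument of [10]. Section 6 draws on chaining [11] and on the use of one-sided Lipschitz rewards in [12].

## 2. Preliminaries

### 2.1 Two formulas for the utility

Write $[K]=\{1,\dots,K\}$ and $V=\sum_kv_k$. Define supply and demand by
$$S(y)=\#\{k\in[K]:s_k\le y\},\qquad D(y)=\#\{k\in[K]:b_k>y\}.$$

**Lemma 4.** Let $\Psi(b)=\sum_{k\in[K]}(p-s_k)_+$. Then
$$u(b)=\sum_{k\le x}(v_k-s_k)-\Psi(b),\qquad \Psi(b)=\int_0^\infty S(y)\,\mathbf 1\{D(y)\ge S(y)+1-r\}\,dy, \tag{2}$$
$$V-u(b)=\sum_{k>x}(v_k-b_k)+\int_0^pD(y)\,dy. \tag{3}$$
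If $b'\le b+\delta$ coordinatewise, with $\delta\ge0$, then $\Psi(b')\le\Psi(b)+K\delta$.

*Proof.* By (1), $\Psi(b)=xp-\sum_{k\le x}s_k$, which gives the first identity. Also $\Psi(b)=\int_0^pS$. When $S(y)\ge1$, exactly $K-S(y)$ opposing bids exceed $y$. In that case $p>y$ if and only if $D(y)+K-S(y)\ge K+1-r$. This proves (2).

Identity (3) follows from $\int_0^pD=\sum_k\min(b_k,p)=xp+\sum_{k>x}b_k$. Finally, $p$ is an order statistic, so passing from $b$ to $b'$ raises it by at most $\delta$. ∎

### 2.2 The lattice

Fix $m\ge1$. The lattice has nodes $(a,j)$ with $0\le a\le K$ and $0\le j\le m$. The node $(a,j)$ lies on *vertical line* $a$ and *horizontal line* $j$. There are two kinds of edges:

- the *east edge* $(k-1,j)\to(k,j)$, in column $k$ at level $j$;
- the *south edge* $(a,j)\to(a,j-1)$, in row $j$.

A *path* runs from $o=(0,m)$ to $(K,0)$. We identify it with the levels $B_1\ge\dots\ge B_K$ of its east edges, and put $B_0=m$ and $B_{K+1}=0$.

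Let $Q$ be the polytope of arrays $q:[K]\times[m]\to[0,1]$ that are nonincreasing in both arguments. Set $q(k,0)=q(0,j)=1$ and $q(k,m+1)=q(K+1,j)=0$. For $k\in[K]$ and real $\theta<1$, define
$$B_k(\theta)=\#\{j\in[m]:q(k,j)\ge\theta\}.$$
This is nonincreasing in both $k$ and $\theta$.

For $\theta\in(0,1)$, let $\Gamma(\theta)$ be the path with levels $B_k(\theta)$. It uses the east edge in column $k$ at level $j$ exactly when $q(k,j+1)<\theta\le q(k,j)$. It uses the south edge leaving $(a,j)$ exactly when $q(a+1,j)<\theta\le q(a,j)$. So for uniform $\theta$, the probability
$$P(e)=\Pr[e\in\Gamma(\theta)]$$
is an affine function of $q$. A single path $B$ corresponds to $q(k,j)=\mathbf 1\{B_k\ge j\}$.

### 2.3 A standard regret inequality

**Lemma 5.** Let $P_i$ be finitely many affine functions from a nonempty polytope to $[0,1]$. Let $\lambda_i>0$ and $\Omega=\sum_i\lambda_iP_i\ln P_i$. Let $L_t=\sum_i\ell_{t,i}P_i$ with $\ell_{t,i}\ge0$, and let $q_t$ minimize $\Phi_t=\Omega+\sum_{t'<t}L_{t'}$.

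Then $P_i(q_t)>0$ unless $P_i\equiv0$. Moreover, for every $q$,
$$\sum_t\big(L_t(q_t)-L_t(q)\big)\le\max(-\Omega)+\sum_{t,i}P_i(q_t)\min\Big(\ell_{t,i},\frac{\ell_{t,i}^2}{2\lambda_i}\Big).$$

*Proof.* Positivity holds because $z\ln z$ has derivative $-\infty$ at $0$. Discard the functions that vanish identically, and let $\operatorname{kl}(z,z')=z\ln(z/z')-z+z'$. First-order optimality gives
$$\Phi_t(q)\ge\Phi_t(q_t)+\sum_i\lambda_i\operatorname{kl}\big(P_i(q),P_i(q_t)\big).$$
Add $L_t(q)$ and minimize each summand separately over $P_i(q)\ge0$. This yields
$$\min\Phi_{t+1}\ge\min\Phi_t+\sum_i\lambda_iP_i(q_t)\big(1-e^{-\ell_{t,i}/\lambda_i}\big).$$
Now use $1-e^{-z}\ge z-\min(z,z^2/2)$ and sum over $t$. Since $\Omega\le0$, we have $\min\Phi_{T+1}\le\sum_tL_t(q)$, and the claim follows. ∎

## 3. Estimating a monotone labelling from one path

A labelling $\chi$ of the nodes by $0$ and $1$ is *monotone* if it never decreases along an edge. Fix $q\in Q$ and $0<\gamma\le1/4$. Draw a path $\Pi$ as follows:

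- With probability $1-2\gamma$, take $\Gamma(\theta')$ for a uniform $\theta'\in(0,1)$.
- With probability $\gamma$, make all south steps on one uniformly random vertical line.
- With probability $\gamma$, make all east steps on one uniformly random horizontal line.

We observe an unknown monotone labelling only on $\Pi$. Ordinary importance weighting can give an average second moment of order $m$. The next lemma gives one of order $\gamma^{-1/2}$, up to a logarithm, however fine the lattice is.

**Lemma 6.** For almost every $\theta\in(0,1)$ and every node $z\in\Gamma(\theta)$, there are nonnegative estimators $X(\theta,z)$ and $X'(\theta,z)$, computed from $\Pi$ and its labels, with the following properties. For every monotone $\chi$, both have mean $\chi(z)$, and
$$\sum_{a=0}^K\int_0^1\max_{j:\,(a,j)\in\Gamma(\theta)}\mathbb E\big[X(\theta,(a,j))^2\big]\,d\theta\le\frac{5(K+1)\ln(e(K+1))}{\sqrt\gamma}, \tag{4}$$
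$$\sum_{j=0}^m\int_0^1\max_{a:\,(a,j)\in\Gamma(\theta)}\mathbb E\big[X'(\theta,(a,j))^2\big]\,d\theta\le\frac{5(m+1)\ln(e(m+1))}{\sqrt\gamma}. \tag{5}$$

*Proof.* Put $N=K+1$, $w=\sqrt\gamma$, $H=1+\ln N$ and $\pi(f)=\Pr[f\in\Pi]$. Every edge has $\pi(f)>0$ and $\pi(f)\ge P(f)/2$. Moreover,
$$\pi(f)\ge\frac{P(f)}2+\begin{cases}\gamma/N&\text{if $f$ is a south edge,}\\ \gamma(N-k)/N&\text{if $f$ is the east edge in column $k$ at level $m$.}\end{cases} \tag{6}$$

Let $C$ be the set of edges that go from label $0$ to label $1$. Every path contains at most one edge of $C$, so $\sum_{f\in C}P(f)\le1$. Each vertical or horizontal line also contains at most one edge of $C$.

**The estimator.** Fix $\theta$ and a vertical line $a$. Let $\sigma$ be uniform on $[0,w/N]$. Define the *tilted path* by the levels
$$\tilde B_k=B_k\big(\theta-\sigma\,(a+1-k)_+\big),\qquad k\in[K].$$
These levels are nonincreasing in $k$. Also $\tilde B_a\ge B_a(\theta)$ and $\tilde B_{a+1}=B_{a+1}(\theta)$. Hence the tilted path contains every node $z$ of $\Gamma(\theta)$ on line $a$.

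For such a node, let $\varphi_{\theta,z}(f)$ be the probability, over $\sigma$, that the tilted path uses $f$ between $o$ and $z$. Set
$$X(\theta,z)=\chi(o)+\sum_{f\in C\cap\Pi}\frac{\varphi_{\theta,z}(f)}{\pi(f)}.$$
The labels on $\Pi$ determine this quantity. Every route from $o$ to $z$ contains exactly $\chi(z)-\chi(o)$ edges of $C$, so $\mathbb EX(\theta,z)=\chi(z)$.

If $\chi(o)=1$, then $X\equiv1$ and (4) is immediate. Assume that $\chi(o)=0$. Since $|C\cap\Pi|\le1$,
$$\mathbb E[X(\theta,z)^2]=\sum_{f\in C}\frac{\varphi_{\theta,z}(f)^2}{\pi(f)}.$$
Only east edges in columns $k\le a$ and south edges on lines $k\le a$ contribute. For these edges, let $A_{a,f}(\theta)$ be the probability that the tilted path uses $f$. Then $\varphi_{\theta,z}(f)\le A_{a,f}(\theta)$. It therefore suffices to bound the sum, over $a$ and these edges $f\in C$, of
$$\mathcal E(a,f)=\frac1{\pi(f)}\int_0^1A_{a,f}(\theta)^2\,d\theta.$$

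**A spreading bound.** Suppose $f$ is used only when $\theta-\sigma d$ lies in a fixed interval of length $l$. Then $\int A_{a,f}\le l$. If $d\ge1$, then $\sigma d$ is uniform on an interval of length $wd/N$, so $A_{a,f}\le Nl/(wd)$. In that case
$$\mathcal E(a,f)\le\frac N{wd}\cdot\frac{l^2}{\pi(f)}. \tag{7}$$
There are three kinds of edges to consider.

*(i) An east edge in column $k\le a$, at level $j<m$.* Put $d=a+1-k\ge1$. The edge is used exactly when $q(k,j+1)<\theta-\sigma d\le q(k,j)$. So $l=P(f)$, and (7) gives
$$\mathcal E(a,f)\le\frac N{wd}\cdot2P(f).$$

*(ii) An east edge in column $k\le a$, at level $m$.* It is used only when $\theta\le P(f)+w(N-k)/N$. By (6),
$$\mathcal E(a,f)\le\max(2,w/\gamma)=1/w.$$
At most one such edge belongs to $C$.

*(iii) The south edge leaving $(k,j)$, with $k\le a$.* Put $d=a-k$. The edge is used exactly when
$$q(k+1,j)<\theta-\sigma d\le q(k,j)+\sigma.$$
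So we may take $l=P(f)+w/N$.

If $d=0$, then (6) gives $\mathcal E(a,f)\le l/\pi(f)\le1/w$. For each $a$, at most one edge of $C$ falls in this case.

If $d\ge1$, then (6), (7) and the Cauchy–Schwarz inequality give
$$\mathcal E(a,f)\le\frac N{wd}\cdot\frac{(P(f)+w/N)^2}{P(f)/2+w^2/N}\le\frac N{wd}\Big(2P(f)+\frac1N\Big).$$

**Summation.** For a fixed edge, the sum of $1/d$ over the relevant $a$ is at most $H$. The set $C$ has total $P$-mass at most $1$ and contains at most $N$ south edges. The total is therefore at most
$$\frac{NH}w(2+1)+\frac{2N}w\le\frac{5NH}w.$$
This proves (4).

For (5), reflect the lattice so that east and south steps are exchanged. Put $q'(j,k)=1-q(K+1-k,m+1-j)$. For all but finitely many $\theta$, the reflection sends $\Gamma(\theta)$ to the path of $q'$ with parameter $1-\theta$. It also exchanges the two exploration families and preserves monotonicity. Applying the construction above in the reflected lattice gives $X'$ and (5). ∎

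## 4. The upper bound in Theorem 1

Set
$$m=T,\qquad h=\frac1{m+1},\qquad\gamma=\Big(\frac{\Lambda^2}T\Big)^{2/5},\qquad\eta=\frac{\gamma^{1/4}}{\sqrt T}.$$
Bids in $[0,1]$ have utility in $[-K,K]$. If $\gamma>1/4$, the trivial bound $2KT\le8\gamma KT$ suffices. So assume $\gamma\le1/4$.

### Step 1: Discretization

In each round, draw a fresh uniform $\xi\in(0,1)$ and put $y_j=(j+\xi)h$ for $0\le j\le m$. A path $B$ is submitted as the bid $b_k=y_{B_k}\in(0,1)$. Almost surely, no $y_j$ equals an opposing bid.

Let $J_k=\min(m,\lfloor v_k/h\rfloor)$, so that $|y_{J_k}-v_k|<h$. Call a path *admissible* if $B_k\le J_k$ for all $k$.

Given any fixed bid $b$, consider the admissible path $B_k=\min(\lceil b_k/h\rceil,J_k)$. In every round, its bid $b'$ satisfies
$$u(b')\ge u(b)-3Kh. \tag{8}$$
To see this, use (2). If unit $k$ is won by $b$ but not by $b'$, then $B_k=J_k$, so $v_k-s_k<h$. Every unit won by $b'$ has $v_k-s_k>-h$. The first sum in (2) thus falls by at most $Kh$. Since $b'\le b+2h$, the term $\Psi$ rises by at most $2Kh$.

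### Step 2: The feedback reveals labels

Define the monotone labelling
$$\chi(a,j)=\mathbf 1\{y_j<s_{a+r}\}.$$
A node $(a,j)$ on the submitted path satisfies $b_{a+1}\le y_j\le b_a$. Hence:

- If $a<x$, then $\chi(a,j)=0$ and $y_j\ge p$.
- If $a>x$, then $\chi(a,j)=1$ and $y_j\le p$.
- If $a=x$, then $\chi(a,j)$ equals $\mathbf 1\{y_j<p\}$ for $r=0$, and $\mathbf 1\{y_j\le p\}$ for $r=1$.

So $(x,p)$ reveals every label on the submitted path. On that path, $y_j<p$ implies label $1$, and $y_j>p$ implies label $0$.

### Step 3: Edge losses

Give each edge the loss $\ell_e=c_e\chi(z_e)$ and a scale $\mu_e\ge c_e$, as follows.

| Edge $e$ | $c_e$ | Endpoint $z_e$ | $\mu_e$ |
|---|---|---|---|
| East, column $k$, level $j$ | $(v_k-y_j)_+$ | $(k-r,j)$ | $1$ |
| South, leaving $(a,j)$ | $ah$ | $(a,j)$ | $K/m$ |

Write $\ell(B)$ for the total loss of a path. An admissible path $B$ with bid $b$ satisfies
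$$|V-u(b)-\ell(B)|\le3Kh. \tag{9}$$
To prove this, compare with (3). The east edges contribute $\sum_{k>x}(v_k-b_k)_+$, which is within $Kh$ of the sum in (3).

If the path uses the south edge leaving $(a,j)$, then $D=a$ on $(y_{j-1},y_j)$. By Step 2, the loss of this edge equals the contribution of that interval to $\int_0^pD$, unless $y_{j-1}<p\le y_j$. That one interval and the interval $(0,y_0)$ each cause an error of at most $Kh$.

### Step 4: The algorithm

Let $E$ be the set of edges that lie on admissible paths. Apply Lemma 5 on the polytope $\{q\in Q:q(k,j)=0\text{ for }j>J_k\}$. Use the functions $P(e)$ for $e\in E$, with weights $\lambda_e=\mu_e/\eta$.

In round $t$, draw $\Pi$ from $q_t$ as in Section 3 and submit it. (Exploration paths may bid above the values.) For an east edge $e\in E$, compute
$$\hat\ell_{t,e}=\frac{c_e}{P_t(e)}\int_{\{\theta:\,e\in\Gamma_t(\theta)\}}X(\theta,z_e)\,d\theta.$$
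For a south edge, use $X'$ in place of $X$. These integrals reduce to areas of polygons in the $(\theta,\sigma)$-plane. The losses passed to Lemma 5 are
$$\tilde\ell_{t,e}=\lambda_e\ln\big(1+\hat\ell_{t,e}/\lambda_e\big).$$

### Step 5: Analysis

Let $\mathbb E_t$ denote expectation given the past, the current opposing bids and the current $\xi$. Lemma 6 gives $\mathbb E_t\hat\ell_{t,e}=\ell_{t,e}$.

The nodes $z_e$ of column $k$ lie on vertical line $k-r$, and those of row $j$ lie on horizontal line $j$. So Jensen's inequality, (4) and (5) give
$$\sum_eP_t(e)\frac{\mathbb E_t\hat\ell_{t,e}^2}{\lambda_e}\le\eta\Big(K+1+\frac Km(m+1)\Big)\frac{5\Lambda}{\sqrt\gamma}\le\frac{20\eta K\Lambda}{\sqrt\gamma}. \tag{10}$$

The edge probabilities in each column and each row form a distribution. Hence $\max(-\Omega)\le K\Lambda/\eta$. We also have $\hat\ell-\hat\ell^2/(2\lambda)\le\tilde\ell\le\hat\ell$. Combining these facts with Lemma 5 and (10),
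$$\mathbb E\sum_{t,e}P_t(e)\ell_{t,e}\le\mathbb E\min_B\sum_t\tilde\ell_t(B)+\frac{K\Lambda}\eta+\frac{20\eta K\Lambda T}{\sqrt\gamma}, \tag{11}$$
where $B$ ranges over admissible paths.

Next,
$$\mathbb E_t\exp\big((\tilde\ell_{t,e}-\ell_{t,e})/\lambda_e\big)=(1+\ell_{t,e}/\lambda_e)\exp(-\ell_{t,e}/\lambda_e)\le1.$$
Iterating over $t$, summing over $e$ and applying Jensen's inequality gives
$$\mathbb E\max_e\sum_t\frac{\tilde\ell_{t,e}-\ell_{t,e}}{\lambda_e}\le\ln|E|\le\Lambda.$$
The weights $\lambda_e$ along any path sum to $2K/\eta$. We may therefore replace $\tilde\ell$ by $\ell$ in (11) at a cost of $2K\Lambda/\eta$.

Exploration costs at most $4\gamma KT$. One use of (8) and two uses of (9) cost at most $9KhT\le9K$. The regret is thus at most
$$\frac{3K\Lambda}\eta+\frac{20\eta K\Lambda T}{\sqrt\gamma}+4\gamma KT+9K\le36KT^{3/5}\Lambda^{4/5}.\qquad∎$$

## 5. The lower bounds in Theorems 1 and 2

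We construct an instance in which a continuum of bids is optimal, and observing an opposing bid inside a price window costs an amount proportional to the window's length.

### The instance

Let $v_k=1$ for all $k$, and put $n=\lfloor K/3\rfloor\ge K/5$. There is one opponent, so $s_0=0$. In each round it independently uses one of three types of bid, with probabilities proportional to the weights below.

| Type | Weight | Bids |
|---|---|---|
| I | $3(K-n)/n$ | $s_k=0$ for $k\le n$, and $s_k=1$ for $k>n$ |
| II | $3\ln2$ | $s_k=Y'$ for all $k\in[K]$ |
| III | $1$ | $s_k=0$ for $k\le n$, $s_k=Y$ for $n<k\le2n$, and $s_k=1$ for $k>2n$ |

The weights have sum $\zeta<16$. Put $\kappa=n/\zeta\ge K/80$.

The variable $Y'$ has density $1/((1-y)\ln2)$ on $[0,\frac12]$. The variable $Y$ has a continuous distribution function
$$F(y)=\frac y{1-y}+\psi(y),\qquad 0\le y\le\tfrac12,$$
where the perturbation $\psi$ is chosen below.

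For a bid $b$, write $\bar b_k=\min(b_k,\frac12)$ and
$$\alpha=\bar b_{n+1-r},\qquad\beta=\bar b_{2n+1-r}\le\alpha.$$

**Lemma 7.** There is a number $U$, independent of $b$ and $\psi$, such that
$$\mathbb Eu(b)\le U-\kappa(\alpha-\beta)+\kappa(1-\alpha)\psi(\alpha). \tag{12}$$
For every $y\in[\frac13,\frac12]$, equality holds for some bid with $\alpha=\beta=y$.

*Proof.* By (2), $u(b)$ is at most
$$\bar u(b)=\sum_k(1-s_k)\mathbf 1\{b_k\ge s_k\}-\int_0^\infty S(y)\,\mathbf 1\{b_{S(y)+1-r}>y\}\,dy.$$
Equality holds if $b_k\ne s_k$ for all $k$. All $s_k$ lie in $[0,\frac12]\cup\{1\}$, so $\bar u(b)\le\bar u(\bar b)$. We bound $\bar u(\bar b)$ for each type.

*Type I.* Here $\bar u(\bar b)=n(1-\alpha)$.

*Type II.* Here
$$(\ln2)\,\mathbb E\bar u(\bar b)=\sum_{k\le K-r}\bar b_k+r\,g(\bar b_K),\qquad g(z)=z-K\int_0^z\frac{z-y}{1-y}\,dy.$$
Since $g'(z)\le1-Kz$, the maximum of $g$ on $[0,\frac12]$ is attained at some $z^*\le1/K\le\frac13$. The bids are nonincreasing and $K-2n\ge n$, so
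$$\sum_{k\le K-r}\bar b_k\le\frac{n-r}2+n\alpha+(K-2n)\beta\le\frac{n-r}2+(K-n)\alpha-n(\alpha-\beta).$$

*Type III.* Here
$$\begin{aligned}\bar u(\bar b)&\le n+n(1-Y)\mathbf 1\{Y\le\alpha\}-n\min(\alpha,Y)-2n(\beta-Y)_+\\&\le n(1-\alpha)\big(1+\mathbf 1\{Y\le\alpha\}\big)+2n(\alpha-\beta).\end{aligned}$$
The second line uses $(\beta-Y)_+\ge(\alpha-Y)_+-(\alpha-\beta)$. Its expectation is $n+n(1-\alpha)\psi(\alpha)+2n(\alpha-\beta)$.

Add the three bounds with their weights. The terms $\pm3(K-n)\alpha$ cancel, and $\alpha-\beta$ has coefficient $-3n+2n=-n$. Dividing by $\zeta$ gives (12).

For equality, take $b_k=\frac12$ for $k\le n-r$ and $b_k=y$ for $n-r<k\le K-r$. If $r=1$, also take $b_K=z^*$. Every inequality above is then an equality almost surely. ∎

### The information in one round

Split $[\frac13,\frac25]$ into $M\ge10$ intervals $I_1,\dots,I_M$ of length $w=1/(15M)$. Let $\varepsilon\le w/4$. Instance $0$ has $\psi=0$. Instance $i$ has $\psi=\psi_i$, the symmetric tent function of height $\varepsilon$ supported on $I_i$.

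Since $|\psi_i'|\le2\varepsilon/w\le\frac12$, the resulting $F_i$ is a distribution function with density at least $\frac12$ on $[0,\frac12]$. On $I_i$ we have $F_i\ge\frac12$ and $1-F_i\ge\frac16$.

In a round of type III, $(x,p)$ does not vary with $Y$ on either of the following ranges:

- If $Y>\alpha$, then $x\le n$. The price formula involves $Y$ only when $x=n$ and $r=1$, and then $p=b_n$.
- If $Y<\beta$, then $x\ge2n$. The price formula involves $Y$ only when $x=2n$ and $r=0$, and then $p=b_{2n+1}$.

So bandit feedback can be computed from a richer observation. This observation reveals the type, and reveals $Y'$ in type II. In type III, it reveals $Y$ if $Y\in[\beta,\alpha]$, and otherwise only the side of the interval on which $Y$ lies.

For a given bid, let $\mathrm{KL}_i$ be the relative entropy of this observation under instance $0$ with respect to instance $i$. Relative entropy is at most the $\chi^2$ divergence. Reading $0/0$ as $0$, we get
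$$\mathrm{KL}_i\le\frac{\psi_i(\beta)^2}{F_i(\beta)}+\frac{\psi_i(\alpha)^2}{1-F_i(\alpha)}+\int_\beta^\alpha\frac{(\psi_i')^2}{F_i'}.$$
The tents are supported on intervals with disjoint interiors, so
$$\sum_{i=1}^M\mathrm{KL}_i\le8\varepsilon^2\Big(1+\frac{\alpha-\beta}{w^2}\Big). \tag{13}$$

### Testing

Fix a bidding algorithm. Let $\overline{\mathrm{KL}}$ be the average over $i$ of the corresponding relative entropy for the whole history. We claim that
$$\overline{\mathrm{KL}}\le\tfrac1{50}\quad\Longrightarrow\quad\text{some instance has regret at least }\tfrac25\kappa\varepsilon T. \tag{14}$$

Let $T_i$ count the rounds in which $\alpha_t$ lies in the interior of $I_i$. By Pinsker's and Jensen's inequalities,
$$\frac1M\sum_i\frac{\mathbb E_iT_i}T\le\frac1M+\sqrt{\overline{\mathrm{KL}}/2}\le\frac15.$$
By Lemma 7, some fixed bid earns at least $U+\frac35\kappa\varepsilon$ per round in instance $i$. The algorithm earns at most $UT+\kappa\varepsilon\,\mathbb E_iT_i$ in total. Averaging over $i$ proves (14).

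**Bandit feedback.** Take $M=\lceil10T^{1/5}\rceil$ and $\varepsilon=w^2$. Let $W=\mathbb E_0\sum_t(\alpha_t-\beta_t)$.

If $W\ge\varepsilon T$, then Lemma 7 gives regret at least $\kappa\varepsilon T$ in instance $0$. Otherwise, the chain rule and (13) give
$$\overline{\mathrm{KL}}\le\frac{16\varepsilon^2T}M=240w^5T\le\frac{240}{150^5},$$
so (14) applies. Since $\varepsilon\ge165^{-2}T^{-2/5}$, the regret is $\Omega(KT^{3/5})$ in both cases. This completes the proof of Theorem 1.

**Full information.** Take $M=10$ and $\varepsilon=w/(10\sqrt T)$. When $Y$ is always revealed, the same $\chi^2$ bound gives $\sum_i\mathrm{KL}_i\le8\varepsilon^2/w^2$. Hence $\overline{\mathrm{KL}}\le0.008$, and (14) recovers the $\Omega(K\sqrt T)$ bound of [1]. ∎

## 6. The upper bound in Theorem 2

Formula (2) splits the utility into functions of single bids and functions of the demand at single prices. We regularize both families at all dyadic scales. A random shift of the submitted bid then pays for the error term in Lemma 5.

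Set $m=T$ and $\eta=T^{-1/2}$.

### Coordinates

A path $B$ has $K+m$ *coordinates*. Each coordinate $Z$ takes values in $\{0,\dots,N_Z\}$ and has a weight $\mu_Z$:

- For column $k$, let $Z=B_k$, with $N_Z=m$ and $\mu_Z=1$.
- For row $j$, let $Z=K-\#\{k\in[K]:B_k\ge j\}$, with $N_Z=K$ and $\mu_Z=K/m$.

The weights sum to $2K$. The law of each coordinate of $\Gamma(\theta)$ is affine in $q$.

Fix a round. Put $a_k=(v_k-s_k)_+$ and $A=\sum_ka_k$. For integers $z\ge0$, define
$$g_Z(z)=\begin{cases}a_k\mathbf 1\{z/m<s_k\}&\text{for column }k,\\[4pt]\displaystyle\frac mK\int_{(j-1)/m}^{j/m}S(y)\,\mathbf 1\{K-z\ge S(y)+1-r\}\,dy&\text{for row }j.\end{cases}$$
Each $g_Z$ is nonincreasing, takes values in $[0,1]$, and vanishes for $z\ge N_Z$. By (2),
$$G(B):=\sum_Z\mu_Zg_Z(Z)=\sum_ka_k\mathbf 1\{B_k/m<s_k\}+\Psi(B/m).$$

Given a fixed bid $b$, take $B_k=\lceil m\min(b_k,1)\rceil$. Every unit with $a_k>0$ that $b$ wins satisfies $B_k/m\ge s_k$. Also $B/m\le b+1/m$. So Lemma 4 gives
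$$G(B)\le A-u(b)+K/m. \tag{15}$$

### Shifts

Given a path $B$ and integers $\Delta,d\ge0$, consider the bid
$$b_k=\min\Big(v_k,\frac{B_{k+d}+\Delta+1}m\Big), \tag{16}$$
where $B_k=0$ for $k>K$. Put $\Delta_Z=\Delta$ for columns and $\Delta_Z=d$ for rows. We claim that
$$A-u(b)\le\sum_Z\mu_Zg_Z(Z+\Delta_Z)+d+\frac{K(\Delta+1)}m. \tag{17}$$

Since $b\le v$, the first sum in (2) equals $\sum_{k\le x}a_k$. The indices with $(B_k+\Delta)/m\ge s_k$ form an initial segment $\{1,\dots,x'\}$. Every $k\le x'-d$ with $a_k>0$ has $b_k>s_k$, and so is won. Therefore
$$A-\sum_{k\le x}a_k\le\sum_{k>x'}a_k+d,$$
and the sum on the right is the column part of (17).

The vector $(B_{k+d}/m)_k$ has demand $(D-d)_+$, where $D$ is the demand of $B/m$. Its value of $\Psi$ is therefore the row part of (17). By Lemma 4, $\Psi(b)$ exceeds this value by at most $K(\Delta+1)/m$. This proves (17).

### Dyadic decomposition

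Fix a coordinate, and write $g=g_Z$ and $N=N_Z$. Then
$$g=\sum_{\tau=1}^N\big(g(\tau-1)-g(\tau)\big)\mathbf 1_{[0,\tau)}.$$
The coefficients are nonnegative and sum to at most $1$.

The binary expansion of $\tau$ partitions $[0,\tau)$ into dyadic intervals $I$ of decreasing lengths. Every $z\in I$ satisfies $\tau-z<2|I|$. Collecting terms gives coefficients $c_{Z,I}\in[0,1]$, indexed by the dyadic intervals $I\subseteq[0,N)$, such that for all integers $z,\delta\ge0$,
$$g(z)=\sum_Ic_{Z,I}\mathbf 1_I(z),\qquad g(z+\delta)\le\sum_Ic_{Z,I}\mathbf 1_I(z)\,\mathbf 1\{\delta<2|I|\}. \tag{18}$$

For each power of two $n\in[1,N]$, put
$$\eta_{N,n}=\eta\sqrt{N/n},\qquad\rho_{N,n}=\min(1,\eta_{N,n}).$$
Define a random *$N$-shift* as follows. Draw a uniform $\omega\in(0,1)$ and return twice the largest $n$ with $\omega\le\eta_{N,n}$. Return $0$ if there is no such $n$. The shift is at least $2n$ with probability $\rho_{N,n}$. Its mean is at most
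$$\sum_n2n\,\eta_{N,n}\le\frac{2\eta N}{1-2^{-1/2}}\le7\eta N.$$

### The algorithm and its regret

Apply Lemma 5 on $Q$ with
$$P_{Z,I}(q)=\Pr[Z\in I],\qquad\lambda_{Z,I}=\frac{\mu_Z}{\eta_{N_Z,|I|}},\qquad\ell_{t,Z,I}=\mu_Zc_{Z,I},$$
where the coefficients $c_{Z,I}$ are those of round $t$. In round $t$, draw $B=\Gamma(\theta)$ from $q_t$. Independently draw an $m$-shift $\Delta$ and a $K$-shift $d$, and submit the bid (16).

By (17) and (18), given the past and the current opposing bids,
$$\mathbb E\big[A_t-u_t(b^t)\big]\le\sum_{Z,I}\big(1-\rho_{N_Z,|I|}\big)\ell_{t,Z,I}P_{Z,I}(q_t)+14\eta K+\frac Km. \tag{19}$$
Since $c_{Z,I}\le1$, each loss satisfies $\min(\ell,\ell^2/(2\lambda))\le\rho_{N_Z,|I|}\,\ell$. Lemma 5 therefore bounds the sum over $t$ of the first term of (19) by
$$\min_B\sum_tG_t(B)+\max(-\Omega).$$

The dyadic intervals of length $n$ are disjoint, and there are at most $N/n$ of them. Their entropy terms sum to at most $\ln(2N/n)$. Hence
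$$\max(-\Omega)\le\sum_Z\frac{\mu_Z}\eta\sum_n\sqrt{\frac n{N_Z}}\ln\frac{2N_Z}n\le\frac{2K}\eta\sum_{i\ge0}2^{-i/2}(i+2)\ln2\le\frac{22K}\eta.$$
Together with (15), this bounds the regret by
$$\frac{22K}\eta+14\eta KT+2K\le38K\sqrt T.\qquad∎$$

## 7. Proof of Theorem 3

Less feedback cannot reduce the minimax regret. The lower bounds therefore follow from Theorems 1 and 2, together with the $\Omega(T^{2/3})$ bound of [2] for hidden-price feedback and $r=1$. For the upper bounds, we modify Section 4.

**All-winner feedback.** Put $\gamma=1/(T+1)$. Play the lowest path $B=0$ with probability $\gamma$, and otherwise play $\Gamma(\theta')$ for a uniform $\theta'$. Let $O_\theta$ be the event that we explore or that $\theta'\ge\theta$. It has probability $\gamma+(1-\gamma)(1-\theta)$.

On $O_\theta$, every node $(a,j)\in\Gamma(\theta)$ has $y_j\ge b_{a+1}$. Its label is then known:

- If $a+r>x$, then $s_{a+r}$ is a winning bid or is $\infty$.
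- If $a<x$, the label is $0$.
- If $a=x$ and $r=0$, the label is $\mathbf 1\{y_j<p\}$.

Take $X=X'=\chi(z)\mathbf 1_{O_\theta}/\Pr[O_\theta]$. This estimator is nonnegative and unbiased, and its second moment is at most $1/\Pr[O_\theta]$. Also
$$\int_0^1\frac{d\theta}{\Pr[O_\theta]}=\frac{\ln(1/\gamma)}{1-\gamma}\le2\Lambda.$$
So $2\Lambda$ replaces $5\Lambda/\sqrt\gamma$ in (10). With $\eta=T^{-1/2}$, the regret is $O(K\Lambda\sqrt T)$.

**Hidden-price feedback.** Reset all labels on vertical line $0$ to zero. The labelling remains monotone. It also remains observable on the submitted path: if $x=0$, all other labels on that path equal $1$.

For $r=0$, no edge with $c_e>0$ has $z_e$ on line $0$. Section 4 then applies unchanged.

For $r=1$, only the losses $\ell_e=c_e\mathbf 1\{y_j<s_1\}$ in column $1$ need new estimates. Use
$$\hat\ell_e=c_e\,\mathbf 1\{e\in\Pi,\ x=0\}/\pi(e).$$
Require in addition that an admissible $B_1$ be either $J_1$ or a multiple of $\lceil T^{2/3}\rceil$. To enforce this, set $P(e)=0$ for the other edges of column $1$. This leaves $O(T^{1/3})$ edges in that column.

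The bid $b_1$ affects the integrand in (2) only where $S(y)=1$. So rounding the comparator's $B_1$ up to an allowed level costs $O(T^{2/3})$ in total.

Give the edges of column $1$ the weight $\lambda_e=T^{2/3}$. Since $\pi\ge P/2$, they add $O(T^{-1/3})$ per round to (10). They add $O(T^{2/3}\Lambda)$ to the entropy term and to the cost of replacing $\tilde\ell$ by $\ell$. The regret is therefore $\tilde O(KT^{3/5}+T^{2/3})$. ∎
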